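\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\hp}{\widehat{\mathbb{P}}}
\newcommand{\he}{\widehat{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\newcommand{\Pto}{\stackrel{\pr}{\longrightarrow}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\be}{\boldsymbol{\eta}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{argmin}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
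\renewcommand{\proofname}{\upshape\bfseries Proof}

\begin{document}

\begin{center}
{\bfseries\large Quasi-maximum likelihood estimation of strictly stationary\\[2mm]
ARMA--GARCH processes with infinite fourth moment}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the Gaussian quasi-maximum likelihood estimator of an ARMA--GARCH process is asymptotically normal whenever the process has finite variance. This removes the classical fourth moment condition on the observations and confirms a conjecture of Lange, Rahbek and Jensen. For the AR(1)--GARCH(1,1) model with atomless innovations we find the limit law on the whole stationarity region. Beyond an explicit threshold, the autoregressive coefficient is estimated at a rate $n^{1/\chi}$ with $\chi<2$, and the limit is the unique minimizer of a Poisson cluster series. The proof rests on the convergence of marked point processes.
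\end{abstract}

\section{Introduction}

ARMA processes with GARCH errors, which go back to Engle \cite{Eng} and Bollerslev \cite{Bol}, are a standard model for economic time series, and they are usually fitted by Gaussian Quasi-Maximum Likelihood (QML). For a pure GARCH process the QML estimator is asymptotically normal without any moment condition on the observations, see Berkes et al.\ \cite{BHK} and Francq and Zako\"{\i}an \cite{FZ}. Once a conditional mean is estimated as well, the theory of this estimator, from Weiss \cite{Wei} to \cite{FZ}, requires the observations to have a finite fourth moment. Fitted models often violate this requirement, and our purpose is to find out what happens without it. We begin with the model and the classical result.

For $t\in\Z$, let $e_t=\sigma_t\eta_t$ and
\[
 y_t-\mu=\sum_{i=1}^P\phi_i(y_{t-i}-\mu)+e_t+\sum_{j=1}^Q\psi_je_{t-j},\qquad
 \sigma_t^2=\omega+\sum_{i=1}^q\alpha_ie_{t-i}^2+\sum_{j=1}^p\beta_j\sigma_{t-j}^2,
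\]
where $q\ge1$ and $P,Q,p\ge0$. The parameter is $\theta=(\vartheta,\gamma)$. Here $\vartheta$ consists of the $\phi_i$, the $\psi_j$ and $\mu$ (unless $\mu$ is known to be $0$), while $\gamma$ consists of $\omega$, the $\alpha_i$ and the $\beta_j$. The following standard conditions are in force throughout.
\begin{itemize}
\item[(i)] The $\eta_t$ are i.i.d.\ copies of a variable $\eta$ which is not concentrated on two points, with $\ex\eta=0$, $\ex\eta^2=1$ and $\ex\eta^4<\infty$.
\item[(ii)] The parameter set $\Theta$ is compact, with the true value $\theta_0$ in its interior. On $\Theta$ we have $\omega>0$, $\alpha_i,\beta_j\ge0$, $\sum\beta_j<1$, and the polynomials $1-\sum\phi_iz^i$ and $1+\sum\psi_jz^j$ have no zero with $|z|\le1$.
\item[(iii)] At $\theta_0$, these two polynomials are coprime, $(\phi_P,\psi_Q)\ne(0,0)$ if $P,Q\ge1$, the polynomials $\sum\alpha_iz^i$ and $1-\sum\beta_jz^j$ are coprime, and the GARCH recursion has a negative top Lyapunov exponent.
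\end{itemize}
We observe $y_1,\dots,y_n$ from the causal strictly stationary solution. It is ergodic, and $\ex\sigma_0^r<\infty$ for some $r>0$, see \cite{BHK}. Let $e_t(\vartheta)$ and $\sigma_t^2(\theta)$ be the residual and the conditional variance computed with parameter $\theta$ from the infinite past, and put
\[
 \ell_t(\theta):=\log\sigma_t^2(\theta)+e_t(\vartheta)^2/\sigma_t^2(\theta).
\]
Let $\tilde\ell_t$ be the same quantity computed from the sample, with the starting values of \cite{FZ}. The QML estimator $\hat\theta_n$ is any measurable minimizer of $\sum_{t=1}^n\tilde\ell_t$ over $\Theta$. Theorem 3.1 of \cite{FZ}, together with the geometric bounds on the effect of the starting values in its proof, gives
\begin{equation}\label{cons}
 \hat\theta_n\to\theta_0\qquad\text{and}\qquad\sum_{t\ge1}\sup_\Theta|\tilde\ell_t-\ell_t|<\infty\qquad\text{almost surely,}
\end{equation}
with no further moment condition. If moreover $\ex e_0^4<\infty$, then by \cite[Theorem 3.2]{FZ},
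\begin{equation}\label{clt}
 \sqrt n(\hat\theta_n-\theta_0)\dto\cN(0,J^{-1}IJ^{-1}),\qquad
 I:=\ex[\nabla\ell_0\nabla\ell_0^\top(\theta_0)],\quad J:=\ex[\nabla^2\ell_0(\theta_0)].
\end{equation}

Lange, Rahbek and Jensen \cite{LRJ} conjectured, for AR--ARCH models, that a finite second moment is enough for asymptotic normality. We prove \eqref{clt} under $\ex e_0^2<\infty$ for all ARMA--GARCH models. If $p\ge1$, it even suffices that $\ex|e_0|^r<\infty$ for all $r<2$, as in the integrated GARCH(1,1) model.

To see where \eqref{clt} ends, consider the \emph{first-order model}
\begin{equation}\label{first}
 y_t=\rho y_{t-1}+e_t,\qquad\sigma_{t+1}^2=\omega+A_t\sigma_t^2,\qquad A_t:=\beta+\alpha\eta_t^2 .
\end{equation}
In this model $\rho,\omega,\alpha,\beta$ stand for the true values, $A:=\beta+\alpha\eta^2$, and (iii) means $\ex\log A<0$. The results just mentioned cover $\alpha+\beta\le1$. If $\alpha+\beta>1$, there is a unique $\kappa\in(0,2)$ with $\ex A^{\kappa/2}=1$. We put
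\[
 \rho_*:=(\ex A^{\kappa/2-1})^{-1/2},
\]
and note that $\sqrt\beta<\rho_*<1$, by $A\ge\beta$ and Jensen's inequality. We show that \eqref{clt} holds if $|\rho|<\rho_*$. The remaining case is studied under the assumption
\begin{itemize}
\item[(H)] the model is \eqref{first}, the law of $\eta$ has no atoms, $\alpha+\beta>1$ and $|\rho|\ge\rho_*$.
\end{itemize}
The function $x\mapsto|\rho|^x\ex A^{(\kappa-x)/2}$ is convex and smaller than $1$ at $x=\kappa$. So under (H) there is a unique $\chi\in(\kappa,2]$ with
\begin{equation}\label{chi}
 |\rho|^\chi\,\ex A^{(\kappa-\chi)/2}=1,
\end{equation}
and $\chi=2$ exactly when $|\rho|=\rho_*$. At the threshold, $\hat\rho_n$ is asymptotically normal at rate $\sqrt{n\log n}$. Above it,
\[
 n^{1/\chi}(\hat\rho_n-\rho)\dto\argmin_{h\in\R}Z(h),
\]
where $Z$ is a sum over the clusters of a Poisson process. All these results are collected in Theorem \ref{main}.

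The reason for the transition is that the score for $\rho$ is a martingale transform whose predictable factor has the size of
\[
 X_t:=y_{t-1}/\sigma_t .
\]
This ratio is large after a burst of volatility which has died out faster than the response of $y$ to it. Equation \eqref{chi} balances the cost of the burst against the cost of the fast descent, and $\chi$ turns out to be the tail index of $X_t$.

Our method is taken from Barczy, Basrak, Kevei, Pap and Planini\'c \cite{BBKPP}, who studied least squares estimation for branching processes with regularly varying immigration. Their idea is to record the large values of the predictable factor in a point process, with the standardized innovation attached as a mark, and to call a set bounded when it stays away from the hyperplane on which the factor vanishes. Only the factor is then truncated. Terms above the truncation level are read off the point process, and terms below it are controlled by martingale orthogonality. We apply this idea to the quasi-likelihood function. Unlike in \cite{BBKPP}, our marks shape the cluster they belong to, and the limiting criterion is not quadratic. The same truncation also gives the localization of $\hat\theta_n$ in Appendix \ref{app:loc}, which is the main step towards \eqref{clt}.

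The closest earlier work on our problem avoids the fourth moment by changing the estimator. Ling \cite{Lin} introduced a self-weighted QML estimator, and proved asymptotic normality of a one-step update of it for finite variance and integrated GARCH errors. A truncated quasi-likelihood is used in \cite{LRJ}, and a Laplace quasi-likelihood in Zhu and Ling \cite{ZL}. The least squares estimator of $\rho$ is inconsistent if $\kappa<2$, see Zhang and Ling \cite{ZhL}. The non-normal limits of Hall and Yao \cite{HY} have a different origin, namely $\ex\eta^4=\infty$. Minimizers of point process functionals appear as limits of M-estimators in Davis, Knight and Liu \cite{DKL}, for autoregressions with i.i.d.\ heavy-tailed errors. We know of no earlier limit theorem for the ordinary QML estimator under our conditions. We do not determine the threshold for models of higher order.

Sections \ref{sec:tail}--\ref{sec:sums} assume (H). Section \ref{sec:main} contains the main theorem, and the two appendices treat the general model. The letters $c$ and $C$ denote positive constants that may change from line to line. We call a variable indexed by $t$ predictable if it is a function of $(\eta_s)_{s<t}$.

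\section{Tail behavior of the standardized regressor}\label{sec:t}\label{sec:tail}

Recall that $\rho^2>\beta$ under (H). Put $\varsigma:=\alpha/(\rho^2-\beta)$ and
\[
 b_t:=\frac{\alpha}{\sigma_t}\sum_{i\ge1}\beta^{i-1}\rho^{-i}e_{t-i},\qquad
 \bar y_t:=\sum_{j\ge0}|\rho|^j\sigma_{t-j},\qquad \bar X_t:=\frac{\bar y_t}{\sigma_t}.
\]
Since $\sigma_t^2\ge\omega+\alpha\sum_{i\ge1}\beta^{i-1}e_{t-i}^2$, we have
\begin{equation}\label{bbound}
 |X_t|\le C\bar X_t,\qquad b_t^2\le\varsigma(1-\omega/\sigma_t^2),
\end{equation}
and the terms with $i>k$ contribute at most $C(\sqrt\beta/|\rho|)^k$ to $b_t$. For $j\ge0$ let $\Pi_j:=(A_{-1}\cdots A_{-j})^{1/2}$ and $G_j:=|\rho|^j/\Pi_j$. Then
\begin{equation}\label{sig}
 \sigma_0^2=\Pi_j^2\sigma_{-j}^2+\omega\sum_{k<j}\Pi_k^2 ,
\end{equation}
and $(y_{-j-1},\sigma_{-j},\bar y_{-j})$ is independent of $\mathcal G_j:=\sigma(\eta_{-1},\dots,\eta_{-j})$.

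We use the Kesten--Goldie theorem \cite[Theorem 4.1]{Gol} twice. It concerns the solution of $Y\stackrel d=MY+M'$, with $Y$ independent of $(M,M')$. Suppose that $\ex|M|^s=1$, that $\ex[|M|^s\log^+|M|+|M'|^s]<\infty$, that $\log|M|$ is non-arithmetic, and that $x\mapsto Mx+M'$ has no deterministic fixed point. Then $x^s\pr(\pm Y>x)$ converge to limits with positive sum, and the limits are equal if $\pr(M<0)>0$.

First, $\pr(\sigma_0>v)\sim c_\sigma v^{-\kappa}$ with $c_\sigma>0$. A union bound with geometric weights then gives $\pr(\bar y_0>v)\le Cv^{-\kappa}$ for $v>0$. Second, let $\pi$ be the law of $\sum_{j\ge1}\rho^{j-1}\eta_{-j}/\Pi_j$ when the $\eta_j$ are i.i.d.\ with density $A^{\kappa/2}$ relative to their original law. This corresponds to the bounded pair $(M,M')=(\rho,\eta)/\sqrt A$, and by \eqref{chi} to $s=\chi$. Hence
\begin{equation}\label{pi}
 x^\chi\pi((x,\infty))\to c_+,\qquad x^\chi\pi((-\infty,-x))\to c_-\qquad\text{as }x\to\infty,
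\end{equation}
where $c_++c_->0$, and $c_+=c_-$ if $\rho<0$.

Let $\hp$ be the law under which the $\eta_j$ are independent, with density $|\rho|^\chi A^{(\kappa-\chi)/2}$ for $j<0$ and with their original law for $j\ge0$. Under $\hp$ the random walk $\log G_j$ has positive drift, by the convexity used for \eqref{chi}. In particular, $\Pi_j\to0$ exponentially fast. For a $\hp$-a.s.\ finite $(\mathcal G_j)$-stopping time $\tau$ and a $\mathcal G_\tau$-measurable $F\ge0$,
\begin{equation}\label{tilt}
 \ex[\Pi_\tau^\kappa F;\tau<\infty]=\he[G_\tau^{-\chi}F].
\end{equation}
For $s\ge1$ let $\tau(s):=\inf\{j:G_j>s\}$. As $A\ge\beta$, we have $s<G_{\tau(s)}\le Cs$ when $\tau(s)<\infty$.

\begin{lemma}\label{lem:tail}
For $s\ge1$ and $u,v>0$,
\begin{gather}
 \pr\Bigl(\sum_{j<\tau(s)}|\rho|^j\sigma_{-j}>u\sigma_0,\ \sigma_0>v\Bigr)\le Cs^{3-\chi}u^{-3}v^{-\kappa},\label{early}\\
 \pr(\bar X_0>u,\ \sigma_0>v)\le Cu^{-\chi}v^{-\kappa}.\label{joint}
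\end{gather}
\end{lemma}

\begin{proof}
If $j$ is the $l$-th index with $G_j\in(s\ee^{-k},s\ee^{1-k}]$, where $k,l\ge1$, put $w_j:=(2kl)^{-2}$. These weights are adapted to $(\mathcal G_j)$ and $\sum_{j<\tau(s)}w_j\le1$. On the event in \eqref{early}, some $j<\tau(s)$ therefore satisfies
\[
 uw_j<|\rho|^j\sigma_{-j}/\sigma_0\le G_j\min(1,\Pi_j\sigma_{-j}/v).
\]
We have $\ex\min(1,a\sigma_0)^3\le Ca^\kappa$ for all $a>0$. By Markov's inequality given $\mathcal G_j$, and by \eqref{tilt}, the probability in \eqref{early} is at most
\[
 Cu^{-3}v^{-\kappa}\,\he\sum_{j<\tau(s)}w_j^{-3}G_j^{3-\chi}
 \le Cu^{-3}v^{-\kappa}\sum_{k\ge1}k^6(s\ee^{-k})^{3-\chi}\,\he n_k^7,
\]
where $n_k$ is the number of visits of $(G_j)$ to the $k$-th interval. The number of visits of a transient random walk to a unit interval has a geometric tail, uniformly in the interval. This proves \eqref{early}.

For \eqref{joint} we may assume $u\ge1$. With $\tau=\tau(u)$ we have $\bar y_0=\sum_{j<\tau}|\rho|^j\sigma_{-j}+|\rho|^\tau\bar y_{-\tau}$. The first term is covered by \eqref{early}. For the second, \eqref{tilt} gives
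\[
 \pr(|\rho|^\tau\bar y_{-\tau}>uv/2,\ \tau<\infty)\le C(uv)^{-\kappa}\he G_\tau^{\kappa-\chi}\le Cu^{-\chi}v^{-\kappa}.\qedhere
\]
\end{proof}

We now describe the process around an extreme value of $X_t$. Let $\Gamma(\dd z):=\chi(c_+\ind{z>0}+c_-\ind{z<0})|z|^{-\chi-1}\dd z$. On triples $(z,w,(\eta_j)_{j\in\Z})$ with $z\ne0$ and $w>0$, consider the measure
\[
 \nu:=\Gamma(\dd z)\otimes c_\sigma\kappa w^{\chi-\kappa-1}\dd w\otimes\hp .
\]
Given a triple, let $(\sigma_j)_{j\in\Z}$ solve $\sigma_{j+1}^2=\omega+A_j\sigma_j^2$ with $\sigma_0^2=w^2+\omega\sum_{k\ge0}\Pi_k^2$. Define $b_j$ as before from $e_j=\sigma_j\eta_j$, and put
\[
 x_j:=z\rho^j/\sigma_j,\qquad\xi_j:=(x_j,\sigma_j,b_j,\eta_j).
\]
The bound on $b_j$ in \eqref{bbound} remains valid, and $\nu(|x_0|>\eps)=c\eps^{-\chi}$ with $0<c<\infty$. The map $(z,w,(\eta_j))\mapsto(\rho z,w\sqrt{A_0},(\eta_{j+1}))$ shifts the sequence $(\xi_j)$. It preserves $\nu$, because the changes of variable in $z$ and $w$ produce exactly the density $|\rho|^\chi A_0^{(\kappa-\chi)/2}$. For the stationary process we write $\xi_t^{(u)}:=(X_t/u,\sigma_t,b_t,\eta_t)$.

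\begin{proposition}\label{prop:tail}
Let $F:\R^{4(m+1)}\to\R$ be bounded and continuous, and suppose that $F$ vanishes when its first coordinate is close to $0$. Then
\[
 u^\chi\ex F(\xi_0^{(u)},\dots,\xi_m^{(u)})\to\int F(\xi_0,\dots,\xi_m)\,\dd\nu\qquad\text{as }u\to\infty.
\]
\end{proposition}

\begin{proof}
By \eqref{joint}, large values of $|X_0|/u$ or $\sigma_0$ contribute little. The vector $\be:=(\eta_{-1},\dots,\eta_{-k})$ is bounded in terms of $\sigma_0$, and $b_0$ is uniformly approximated by continuous functions of $(\sigma_0,\be)$ as $k\to\infty$. Moreover, $\eta_0,\eta_1,\dots$ are independent of the past, and $y_{j-1}-\rho^jy_{-1}$ depends only on them and on $\sigma_0$. So it is enough to prove
\begin{equation}\label{goal}
 u^\chi\ex f(y_{-1}/u,\sigma_0,\be)\to\int f(z,\sigma_0,\be)\,\dd\nu
\end{equation}
for Lipschitz $f$ with compact support in $(\R\setminus\{0\})\times(0,\infty)\times\R^k$.

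{\bf Step 1.} We show that, as $v\to\infty$,
\begin{equation}\label{rv}
 v^\kappa\ex F(y_{-1}/v,\sigma_0/v)\to\int_0^\infty\!\!\int F(wx,w)\,\pi(\dd x)\,c_\sigma\kappa w^{-\kappa-1}\dd w
\end{equation}
for continuous $F$ with compact support in $(\R\setminus\{0\})\times[0,\infty)$. Fix $j$ and condition on $\sigma_0>v$. By \eqref{sig} and the tail of $\sigma_{-j}$, the variable $\sigma_0/v$ is asymptotically Pareto with index $\kappa$, and asymptotically independent of $(\eta_{-1},\dots,\eta_{-j})$, whose law acquires the density $\Pi_j^\kappa$. Also $\sigma_{-i}/\sigma_0-1/\Pi_i\to0$ in probability for $i\le j$. Now
\[
 X_0=\sum_{i=1}^j\rho^{i-1}\eta_{-i}\sigma_{-i}/\sigma_0+\rho^jy_{-j-1}/\sigma_0,
\]
and the last term exceeds $\eps$ in modulus with conditional probability at most $C(|\rho|^j/\eps)^\kappa$. This gives \eqref{rv} if $F$ vanishes near $w=0$. Summing \eqref{joint} over dyadic ranges of $\sigma_0$ yields $\pr(|y_{-1}|>v,\sigma_0\le\eps v)\le C\eps^{\chi-\kappa}v^{-\kappa}$, which removes that restriction.

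{\bf Step 2.} Fix $M>1$, and let $\tau=\tau(u/M)$ and $y^*:=\rho^\tau y_{-\tau-1}\ind{\tau<\infty}$. Then $|y_{-1}-y^*|\le C\sum_{j<\tau}|\rho|^j\sigma_{-j}$. We distinguish whether or not this difference exceeds $\eps u$. For small $\eps$, Lemma \ref{lem:tail} gives
\[
 u^\chi\ex|f(y_{-1}/u,\sigma_0,\be)-f(y^*/u,\sigma_0,\be)|\le C\eps+C\eps^{-3}M^{\chi-3}.
\]
Thus we may replace $y_{-1}$ by $y^*$ in \eqref{goal}, if we let $u\to\infty$ and then $M\to\infty$.

{\bf Step 3.} Put $T:=u/G_\tau\in[cM,M]$. Let $\ex'$ integrate over an independent copy $(y',\sigma')$ of $(y_{-1},\sigma_0)$, and let $\pm$ be the sign of $\rho^\tau$. For large $u$ we have $\tau\ge k$, so \eqref{sig} and \eqref{tilt} give
\[
 u^\chi\ex f(y^*/u,\sigma_0,\be)=\he\Bigl[T^\chi\Pi_\tau^{-\kappa}\,\ex'f\Bigl(\pm\frac{\Pi_\tau y'}T,\Bigl(\Pi_\tau^2\sigma'^2+\omega\sum_{i<\tau}\Pi_i^2\Bigr)^{1/2},\be\Bigr)\Bigr].
\]
Here $\Pi_\tau\le M/u$, and \eqref{rv} holds uniformly over equicontinuous families with a common compact support. Up to $o(1)$ as $u\to\infty$, the right-hand side therefore equals
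\[
 \he\int_0^\infty T^\chi\!\int f\Bigl(\pm\frac{wx}T,\Bigl(w^2+\omega\sum_{i\ge0}\Pi_i^2\Bigr)^{1/2},\be\Bigr)\pi(\dd x)\,c_\sigma\kappa w^{-\kappa-1}\dd w .
\]
By \eqref{pi}, $T^\chi$ times the inner integral is at most $Cw^\chi\ind{w\le C}$, and it tends to $w^\chi\int f(z,\cdot,\cdot)\,\Gamma(\dd z)$ as $T\to\infty$. The sign plays no role, since $\Gamma$ is symmetric if $\rho<0$. Dominated convergence as $M\to\infty$ proves \eqref{goal}.
\end{proof}

\section{Convergence of the marked point processes}

Let $S:=(\R\setminus\{0\})\times\R^3$, with points $(x,\sigma,b,\eta)$. As in \cite{BBKPP}, a subset of $S$ is called bounded if $|x|$ is bounded away from $0$ on it, and point measures on $S$ carry the corresponding vague topology, see Kallenberg \cite[Chapter 4]{Kal}. A \emph{test function} is a bounded Lipschitz function $f\ge0$ which vanishes outside $\{1/B\le|x|\le B,\ \sigma\le B\}$ for some $B>1$. Given $f$ and $u\ge1$, write $f_t:=f(\xi_t^{(u)})$ and $E_0:=\{1/B\le|X_0|/u\le B,\ \sigma_0\le B\}$.

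\begin{lemma}\label{lem:couple}
Fix $m\ge0$, and let $f_t'$ be $f_t$ computed after replacing $(\eta_s)_{s\le m}$ by an independent copy. There is $\lambda<1$ such that $\ex[|f_t-f_t'|;E_0]\le C_m\lambda^t\pr(E_0)$ for $t>m$ and $u\ge1$. Moreover,
\begin{equation}\label{var}
 \Var\Bigl(\sum_{t=1}^nf_t\Bigr)\le Cnu^{-\chi}.
\end{equation}
\end{lemma}

\begin{proof}
For $t>m$ we have $|\sigma_{t+1}-\sigma_{t+1}'|\le\sqrt{A_t}\,|\sigma_t-\sigma_t'|$. Both versions satisfy
\[
 y_t=\rho y_{t-1}+\sigma_t\eta_t,\qquad\sigma_{t+1}b_{t+1}=(\beta/\rho)\sigma_tb_t+(\alpha/\rho)\sigma_t\eta_t,
\]
where $|\rho|,|\beta/\rho|<1$. Take $r=\kappa/2$, so that $r<1$ and $\ex A^{r/2}<1$. Given $E_0$, both versions of $(y_{t-1}/u,\sigma_t,\sigma_tb_t)$ have bounded $r$-th moments at $t=m+1$. Hence the $r$-th conditional moment of their difference decays geometrically in $t$. This proves the first claim, because $f_t$ is a bounded Lipschitz function of that vector and $\eta_t$. For $m=0$ we have $\operatorname{Cov}(f_0,f_t)=\ex[f_0(f_t-f_t')]$, and $\pr(E_0)\le Cu^{-\chi}$. This gives \eqref{var}.
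\end{proof}

Let $\nu_0$ be the restriction of $\nu$ to $\{1\le|z|<1/|\rho|\}$. Take a Poisson process with intensity $\nu_0$, and denote by $(\xi_{i,j})_{j\in\Z}$ the sequence attached to its $i$-th point.

\begin{theorem}\label{th:pp}
With $u=n^{1/\chi}$, as $n\to\infty$,
\[
 N_n:=\sum_{t=1}^n\delta_{\xi_t^{(u)}}\dto N:=\sum_i\sum_{j\in\Z}\delta_{\xi_{i,j}} .
\]
\end{theorem}

\begin{proof}
The shifts of $\nu_0$ add up to $\nu$. Thus the mean measure of $N$ is $\nu(\xi_0\in\cdot)$, which is finite on bounded sets. By Proposition \ref{prop:tail}, it is the weak limit of the mean measures of $N_n$ on each set $\{|x|>\eps\}$. By \cite[Theorem 4.11]{Kal} and approximation, it suffices to prove convergence of the Laplace functionals at test functions $f$. We use a telescoping sum, in the manner of Bartkiewicz et al.\ \cite{BJMW}.

Put $\mathcal L_k:=\ex\ee^{-f_1-\dots-f_k}$. By stationarity,
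\[
 \mathcal L_k-\mathcal L_{k+1}=\ex\bigl[(1-\ee^{-f_0})\ee^{-f_1-\dots-f_k}\bigr].
\]
Choose $m$ with $|\rho|^mB^2<\sqrt\omega/(2B)$. Given $E_0$ we have $|y_{-1}|\le B^2u$, while $y_{t-1}-\rho^ty_{-1}$ and $y_{t-1}'$ are tight for fixed $t$. Hence, for fixed $t>m$, $f_t=f_t'=0$ with conditional probability tending to $1$. By Lemma \ref{lem:couple}, $\ex[\sum_{t>m}|f_t-f_t'|;E_0]=o(1/n)$. The sequence $(f_t')_{t>m}$ is independent of $f_0,\dots,f_m$, and $\mathcal L_{k-m}=\mathcal L_k+O(1/n)$. Proposition \ref{prop:tail} now gives, uniformly in $m\le k<n$,
\[
 \mathcal L_k-\mathcal L_{k+1}=\frac{\Upsilon\mathcal L_k+o(1)}n,\qquad
 \Upsilon:=\int(1-\ee^{-f(\xi_0)})\,\ee^{-\sum_{j\ge1}f(\xi_j)}\,\dd\nu .
\]
Here we used that $f(\xi_0)>0$ implies $f(\xi_j)=0$ for $j>m$. It follows that $\mathcal L_n\to\ee^{-\Upsilon}$. Writing $\nu$ as the sum of the shifts of $\nu_0$ and telescoping, we find $\Upsilon=\int(1-\ee^{-\sum_{j\in\Z}f(\xi_j)})\,\dd\nu_0=-\log\ex\ee^{-N(f)}$.
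\end{proof}

\section{From point processes to the quasi-likelihood}\label{sec:sums}

In the general model, put $R_t:=\sigma_t^2(\theta)/\sigma_t^2$ and $D_t:=(e_t(\vartheta)-e_t)/\sigma_t$. Both are predictable, and
\[
 L_n(\theta):=\sum_{t=1}^n\bigl(\ell_t(\theta)-\ell_t(\theta_0)\bigr)=\sum_{t=1}^ng(R_t,D_t,\eta_t),\qquad
 g(R,D,\eta):=\log R+\frac{(\eta+D)^2}R-\eta^2 .
\]
We return to (H). Let $a_n:=n^{1/\chi}$ if $\chi<2$, and $a_n:=\sqrt{n\log n}$ if $\chi=2$. We study
\[
 Z_n(h):=L_n(\rho+h/a_n,\gamma_0)=:\sum_{t=1}^ng_t(h),\qquad|h|\le H,
\]
for a fixed $H$. Write $x_t:=X_t/a_n$ and $v_t:=|x_t|+1/a_n$. Then $D_t=-hx_t$ and $R_t=\|\br_t-h\br_t'\|^2$ in $\ell^2$, where $\|\br_t\|=1$, the zeroth coordinate of $\br_t'$ is $0$, and the coordinates of $\br_t$ and $\br_t'$ with index $i\ge1$ are $\sqrt{\alpha\beta^{i-1}}\,e_{t-i}/\sigma_t$ and $\sqrt{\alpha\beta^{i-1}}\,y_{t-i-1}/(a_n\sigma_t)$. The autoregression gives
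\[
 \beta^{i/2}|y_{t-i-1}-\rho^{-i}y_{t-1}|\le|\rho|^{-1}\sum_{l=1}^i(\sqrt\beta/|\rho|)^{i-l}\beta^{l/2}|e_{t-l}| .
\]
By Young's inequality, this sequence has $\ell^2$ norm at most $C\sigma_t$. Consequently $\|\br_t'\|\le Cv_t$, and
\begin{equation}\label{R}
 \langle\br_t,\br_t'\rangle=x_tb_t+O(1/a_n),\qquad
 \sqrt{R_t}=\sqrt{1-2b_thx_t+\varsigma h^2x_t^2}+O(1/a_n),
\end{equation}
with deterministic error bounds. If $v_t$ is below a small constant, then
\begin{equation}\label{gder}
 \sup_{|h|\le H}|g_t^{(i)}(h)|\le Cv_t^i(1+\eta_t^2),\qquad i=1,2,3 .
\end{equation}
Also, $g_t'(0)=2\langle\br_t,\br_t'\rangle(\eta_t^2-1)-2x_t\eta_t$ has conditional mean zero given the past.

The function $\Phi(x,b,\eta):=g(1-2bx+\varsigma x^2,-x,\eta)$ is smooth on $\{b^2<\varsigma\}$. We put
\[
 Z^\eps(h):=\int\Phi(hx,b,\eta)\ind{|x|>\eps}\,\dd N .
\]

\begin{theorem}\label{th:sums}
Let $\chi<2$. As $\eps\downarrow0$, $Z^\eps$ converges in probability, uniformly on compact sets, to a process $Z$. Moreover, $Z_n\dto Z$ in $C[-H,H]$ for every $H$.
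\end{theorem}

\begin{proof}
Let $Z_n^\eps$ be the part of $Z_n$ with $|x_t|>\eps$. The number of its terms and their marks are tight. By \eqref{bbound}, $1-2b_tx+\varsigma x^2\ge\omega/\sigma_t^2$ for all $x$. So \eqref{R} allows us to replace $g_t(h)$ by $\Phi(hx_t,b_t,\eta_t)$ in $Z_n^\eps$. Almost surely $N$ has no point with $|x|=\eps$. Theorem \ref{th:pp} and the continuous mapping theorem give $Z_n^\eps\dto Z^\eps$, jointly for finitely many $\eps$.

The event $\{|x_t|\le\eps\}$ is predictable, so the variables $g_t'(0)\ind{|x_t|\le\eps}$ are orthogonal. By \eqref{joint},
\[
 s_n:=n\ex[v_0^2;|x_0|\le\eps]\le C\eps^{2-\chi}+Cn/a_n^2 .
\]
For small $\eps$ and large $n$, Taylor's formula and \eqref{gder} give
\[
 \ex\sup_{|h|\le H}|Z_n(h)-Z_n^\eps(h)|\le C(\sqrt{s_n}+s_n).
\]
This tends to $0$ as $n\to\infty$ and then $\eps\downarrow0$. Hence $(Z^\eps)$ is Cauchy in probability, and $Z_n\dto Z$ by \cite[Theorem 4.2]{Bil}.
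\end{proof}

For the threshold case, write $\langle\psi\rangle:=\int\psi(b_0,\eta_0)\ind{|x_0|>1}\,\dd\nu$, and put $I_*:=4\langle(b(\eta^2-1)-\eta)^2\rangle$ and $J_*:=\langle4b^2+2\rangle$. Both constants are positive and finite.

\begin{proposition}\label{prop:crit}
If $\chi=2$, then $Z_n(h)=hS_n+J_*h^2/2+o_\pr(1)$ uniformly in $|h|\le H$, where $S_n\dto\cN(0,I_*)$.
\end{proposition}

\begin{proof}
We first show that, for Lipschitz $\psi\ge0$,
\begin{equation}\label{lln}
 \sum_{t=1}^nx_t^2\psi(b_t)\Pto\langle\psi\rangle .
\end{equation}
Choose an even Lipschitz $w\ge0$, supported in $\{1/2\le|x|\le2\}$, with $\sum_{l\in\Z}4^lw(2^{-l}x)=x^2$. By homogeneity, $\int w(x_0)\psi(b_0)\,\dd\nu=2\log2\,\langle\psi\rangle$. Expand $X_t^2$ in this way. The indices $l<0$ contribute $O(n)$ to $\sum X_t^2\psi(b_t)$. By \eqref{joint}, those with $2^l>\sqrt n(\log n)^{1/4}$ contribute nothing with probability tending to $1$. There remain $(1+o(1))\log n/(2\log2)$ indices. By Proposition \ref{prop:tail}, their total mean is $(\langle\psi\rangle+o(1))n\log n$. Inserting a Lipschitz cutoff at $\sigma_t\approx B$ costs at most $CB^{-\kappa}n\log n$ in $L^1$, by \eqref{joint}. After this, \eqref{var} bounds the standard deviation by $C\sum_l2^l\sqrt n=o(n\log n)$. This proves \eqref{lln}.

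Now $\max_{t\le n}v_t\Pto0$ and $\sum v_t^2=O_\pr(1)$. By \eqref{gder}, the third order Taylor remainder of $Z_n$ and the martingale part of $Z_n''(0)$ are $o_\pr(1)$. The conditional mean of $g_t''(0)$ is $4\langle\br_t,\br_t'\rangle^2+2x_t^2$, so $Z_n''(0)\Pto J_*$ by \eqref{R} and \eqref{lln}. Similarly, the conditional variances of the terms of $S_n:=Z_n'(0)$ add up to $I_*+o_\pr(1)$. The conditional Lindeberg condition follows from $\max v_t\Pto0$ and $\ex\eta^4<\infty$, and the martingale central limit theorem applies.
\end{proof}

\section{Limit behavior of the QML estimator}\label{sec:main}

\begin{theorem}\label{main}
Assume {\rm(i)--(iii)}.
\begin{itemize}
\item[\rm(a)] The matrices $I$ and $J$ are finite, $J$ is invertible, and \eqref{clt} holds under each of the following conditions:
\begin{itemize}
\item[\rm(R1)] $\ex e_0^2<\infty$;
\item[\rm(R2)] $p\ge1$ and $\ex|e_0|^r<\infty$ for all $r<2$;
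\item[\rm(R3)] the model is \eqref{first}, $\alpha+\beta>1$ and $|\rho|<\rho_*$.
\end{itemize}
\item[\rm(b)] Under {\rm(H)} with $|\rho|=\rho_*$, we have $\sqrt{n\log n}\,(\hat\rho_n-\rho)\dto\cN(0,I_*/J_*^2)$.
\item[\rm(c)] Under {\rm(H)} with $|\rho|>\rho_*$, we have $n^{1/\chi}(\hat\rho_n-\rho)\dto\argmin Z$. This minimizer is almost surely unique and nonzero.
\end{itemize}
In cases {\rm(b)} and {\rm(c)}, $\sqrt n(\hat\gamma_n-\gamma_0)\dto\cN(0,(\ex\eta^4-1)J_\gamma^{-1})$, where $J_\gamma$ is the second moment matrix of $\nabla_\gamma\log\sigma_0^2(\theta_0)$.
\end{theorem}

\begin{proof}
By \eqref{cons}, $\sum_{t\le n}(\tilde\ell_t-\ell_t)$ converges uniformly to a continuous function. So $\hat\theta_n$ minimizes $L_n$ up to $o_\pr(1)$ over any shrinking neighborhood of $\theta_0$. Proposition \ref{prop:loc} then shows that $\sqrt n(\hat\gamma_n-\gamma_0)$ and $a_n(\hat\vartheta_n-\vartheta_0)$ are tight, where $a_n:=\sqrt n$ in case (a). It remains to find the limit of $L_n$ on these scales and to apply the argmin theorem \cite[Theorem 3.2.2]{VW}. We use the notation of Lemma \ref{lem:der}, with $\delta=H/a_n$ and $d=H/\sqrt n$.

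In case (a), $\ex(\bar X_0+\Lambda_0)^2<\infty$ by Lemma \ref{lem:mom}. Hence $\max_{t\le n}V_t\Pto0$ and $\sum_tV_t^3(1+\eta_t^2)\Pto0$. Lemma \ref{lem:der} shows that $I$ and $J$ are finite. Together with the ergodic theorem, it gives
\[
 L_n(\theta_0+k/\sqrt n)=k^\top\frac1{\sqrt n}\sum_{t=1}^n\nabla\ell_t(\theta_0)+\frac12k^\top Jk+o_\pr(1),
\]
uniformly in $|k|\le H$. The scores form a stationary ergodic martingale difference sequence, and $J=\ex J_0$ is invertible by Lemma \ref{lem:pd}. This proves (a).

Assume (H). The same expansion holds for $L_n(\rho,\gamma_0+k/\sqrt n)$, since we may take $\delta=0$ and $\Lambda_0$ has all moments. By \eqref{env}, $\max_{t\le n}U_t=O_\pr(1)$. The bound on the mixed derivative in Lemma \ref{lem:der} gives, uniformly in $|h|,|k|\le H$,
\[
 \Bigl|L_n\Bigl(\rho+\frac h{a_n},\gamma_0+\frac k{\sqrt n}\Bigr)-Z_n(h)-L_n\Bigl(\rho,\gamma_0+\frac k{\sqrt n}\Bigr)\Bigr|
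 \le\frac{O_\pr(1)}{a_n\sqrt n}\sum_{t=1}^n\bar X_t\Lambda_t(1+\eta_t^2).
\]
By \eqref{joint}, the summands have all moments of order below $\chi$. So the sum is $O_\pr(n)$ if $\chi>1$, and $O_\pr(n^{1/\chi+\eps})$ for every $\eps>0$ if $\chi\le1$. In both cases the right-hand side is $o_\pr(1)$. The minimization therefore splits into two separate problems. The one in $k$ gives the claim on $\hat\gamma_n$. The one in $h$ gives (b) by Proposition \ref{prop:crit}, and (c) by Theorem \ref{th:sums} and the next proposition.
\end{proof}

\begin{proposition}
If $\chi<2$, then almost surely $Z$ is continuously differentiable and has a unique global minimizer, which is different from $0$.
\end{proposition}

\begin{proof}
For small $|hx|$ we have $|\partial_h^2\Phi(hx,b,\eta)|\le Cx^2(1+\eta^2)$, and $\int x^2(1+\eta^2)\ind{|x|\le1}\,\dd N$ has finite mean. So the second derivatives of $Z^\eps$ converge locally uniformly, and $Z$ is continuously differentiable. By Proposition \ref{prop:loc} and Theorem \ref{th:sums}, $Z\ge1$ outside a random compact set. As $Z(0)=0$, a global minimizer exists.

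Adding one point to the underlying Poisson process adds to $Z$ the function
\[
 \Psi(h):=\sum_{j\in\Z}\Phi(hx_j,b_j,\eta_j).
\]
This series converges locally in $C^1$, because for $j\ge0$ the bounds $|x_j|\le C|z||\rho|^j$ and $|x_{-j}|\le|z|/(wG_j)$ decay exponentially. We have $\Psi'(0)=2\sum_jx_j(b_j(\eta_j^2-1)-\eta_j)$. Given $z$, $w$ and $(\eta_j)_{j<0}$, the part with $j\ge0$ is an $L^2$-bounded martingale with positive variance. Hence $\nu_0(\Psi'(0)\ne0)>0$.

Let $\mathcal B$ be the set of functions with $C^1[-H,H]$ norm at most $\eps$ whose derivative has no zero in $[-H,H]$. Since $\Psi$ is shift invariant and $\Gamma$ is homogeneous, $\nu_0(\Psi\in\mathcal B)=s^{-\chi}\nu_0(\Psi(s\,\cdot)\in\mathcal B)$ for every $s>0$. Letting $s\downarrow0$ and using Fatou's lemma, we get $\nu_0(\Psi\in\mathcal B)=\infty$.

Choose a subset of $\{\Psi\in\mathcal B\}$ with large finite $\nu_0$-measure $M$, and add an independent point drawn from $\nu_0$ normalized on this subset. The new configuration has density (number of points in the subset)$/M$ relative to the old one. So the two laws are within $M^{-1/2}$ in total variation. Let $Y$ be either $Z'(0)$, or $\min_{I_1}Z-\min_{I_2}Z$ for disjoint compact intervals $I_1,I_2\subset[-H,H]$. As the added function is strictly monotone, it changes $Y$ by a nonzero amount of modulus at most $2\eps$. Therefore
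\[
 \pr(Y=0)\le M^{-1/2}+\pr(0<|Y|\le2\eps),
\]
and so $\pr(Y=0)=0$. Taking intervals with rational endpoints completes the proof.
\end{proof}

\appendix

\section{Derivatives of the quasi-likelihood}

We work in the general model, with $\theta$ in a small neighborhood of $\theta_0$, where all coordinates of $\gamma$ are positive. We have
\[
 \sigma_t^2(\theta)=c_0(\gamma)+\sum_{k\ge1}c_k(\gamma)e_{t-k}(\vartheta)^2,
\]
where $c_0=\omega/(1-\sum\beta_j)$ and $\sum_{k\ge1}c_kz^k=\sum\alpha_iz^i/(1-\sum\beta_jz^j)$. For $\lambda\in(0,1)$ put
\[
 \bar y_t:=\sum_{j\ge0}\lambda^j\sigma_{t-j},\qquad\bar X_t:=\bar y_t/\sigma_t\ge1,\qquad\Lambda_t:=\log(\ee+\bar y_t)\ge1 .
\]
These variables are predictable, and $\Lambda_t$ has all moments. Call $\lambda$ \emph{admissible} if, near $\theta_0$,
\[
 |\partial_\vartheta^ie_t(\vartheta)|\le C\bar y_t\quad(i=1,2,3),\qquad c_k(\gamma)\le C\lambda_1^{2k}\quad\text{for some }\lambda_1<\lambda .
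\]
Each $\partial_\vartheta^ie_t$ is a constant plus a linear combination of $e_{t-1},e_{t-2},\dots$ with geometrically decaying coefficients, and $|e_{t-1}|\le C\sigma_t$. So every $\lambda$ close to $1$ is admissible. In the first-order model, every $\lambda\in[|\rho|,1)$ with $\lambda^2>\beta$ is admissible. Under (H) we take $\lambda=|\rho|$, in agreement with Section \ref{sec:tail}.

\begin{lemma}\label{lem:der}
Let $\lambda$ be admissible. For small $\delta,d\ge0$ put $V_t':=\delta\bar X_t$, $V_t'':=d\Lambda_t$ and $V_t:=V_t'+V_t''$. For a suitable constant $c_*\in(0,1]$, let $U_t:=V_t$ if $V_t\le c_*$, and $U_t:=1+V_t+\sigma_t$ otherwise. Let
\[
 F_t:=(\log R_t,\ 1/R_t-1,\ D_t/R_t,\ D_t^2/R_t).
\]
There is an integer $k_0$ such that, on the set $\{|\vartheta-\vartheta_0|\le\delta,\ |\gamma-\gamma_0|\le d\}$, we have $1/R_t\le C(1+U_t)^2$ and
\[
 \delta^id^j|\partial_\vartheta^i\partial_\gamma^jF_t|\le C(V_t')^i(V_t'')^j(1+U_t)^{k_0},\qquad1\le i+j\le3 .
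\]
\end{lemma}

\begin{proof}
Write $\sigma_t^2(\theta)=\|\bs\|^2$ with $\bs:=(\sqrt{c_0},(\sqrt{c_k}\,e_{t-k}(\vartheta))_{k\ge1})$. For $k\ge1$, $c_k$ is a polynomial in $\gamma$ of degree at most $k$ with nonnegative coefficients. Hence $|\partial_\gamma^j\sqrt{c_k}|\le Ck^j\sqrt{c_k}$. Since $\bar y_{t-k}\le\lambda^{-k}\bar y_t$, we get $\|\partial_\vartheta^i\partial_\gamma^j\bs\|\le C\bar y_t$ for $i\ge1$. For $i=0$, use $|e_{t-k}(\vartheta)|\le C\lambda^{-k}\bar y_t$ and split the sum at $k=m$:
\[
 \|\partial_\gamma^j\bs\|^2\le Cm^{2j}\|\bs\|^2+C\bar y_t^2\sum_{k>m}k^{2j}(\lambda_1/\lambda)^{2k}.
\]
With $m$ a large multiple of $\Lambda_t$, this gives $\|\partial_\gamma^j\bs\|\le C\Lambda_t^j\|\bs\|$. So $\br:=\bs/\sigma_t$ satisfies $R_t=\|\br\|^2$ and
\[
 \delta^id^j\|\partial_\vartheta^i\partial_\gamma^j\br\|\le C(V_t')^i(V_t'')^j(1+\|\br\|).
\]
Integrating from $\theta_0$, where $\|\br\|=1$, shows that $R_t\ge1/4$ if $V_t\le c_*$ and $c_*$ is small. In any case $R_t\ge c/\sigma_t^2$. This proves the bound on $1/R_t$. By the chain rule, $\delta^id^j|\partial_\vartheta^i\partial_\gamma^j\log R_t|\le C(V_t')^i(V_t'')^j(1+1/R_t)^{i+j}$. Finally, $|D_t|\le CV_t'$ and $\delta^i|\partial_\vartheta^iD_t|\le C(V_t')^i$. The product rule gives the claim.
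\end{proof}

\begin{lemma}\label{lem:mom}
Under each of {\rm(R1)--(R3)}, there are an admissible $\lambda$ and $s>2$ with $\ex\bar X_0^s<\infty$.
\end{lemma}

\begin{proof}
Under (R1), $\sum\alpha_i+\sum\beta_j<1$. Hence $\|\eta^2\|_{s/2}\sum\alpha_i+\sum\beta_j<1$ for some $s>2$. Minkowski's inequality, applied to the iterates of the GARCH recursion started from zero, gives $\ex\sigma_0^s<\infty$. This suffices, as $\bar X_0\le C\bar y_0$.

In the other two cases it is enough that $\lambda^{js}\ex(\sigma_{-j}/\sigma_0)^s$ decays geometrically. Under (R2) we interpolate, as Ling \cite{Lin} does. From $\sigma_{-j}/\sigma_0\le\min(\beta_1^{-j/2},C\sigma_{-j})$ we get $\ex(\sigma_{-j}/\sigma_0)^s\le C\beta_1^{-j(s-r)/2}$ for $r<2<s$, and we take $r$ and $s$ close to $2$. Under (R3), $\sigma_{-j}/\sigma_0\le\min(1/\Pi_j,C\sigma_{-j})$ and independence give
\[
 \ex(\sigma_{-j}/\sigma_0)^s\le C(\ex A^{(r-s)/2})^j,\qquad0<r<\kappa .
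\]
Since $\max(|\rho|,\sqrt\beta)<\rho_*$, there is an admissible $\lambda<\rho_*$. Then $\lambda^s\ex A^{(r-s)/2}<1$ for $(r,s)$ close to $(\kappa,2)$.
\end{proof}

The conditional mean of $\nabla^2\ell_t(\theta_0)$ given the past is $J_t:=\nabla R_t\nabla R_t^\top+2\nabla D_t\nabla D_t^\top$, evaluated at $\theta_0$.

\begin{lemma}\label{lem:pd}
The matrix $\ex[J_0;\bar X_0+\Lambda_0\le B]$ is positive definite for large $B$.
\end{lemma}

\begin{proof}
The null spaces decrease in $B$, so it suffices to exclude $J_0v=0$ a.s.\ for $v\ne0$. This is the usual identification argument, see \cite{FZ}, and it needs no moments. The equation $v^\top\nabla e_0=0$ is an affine relation among $e_{-1},e_{-2},\dots$. Its first nonzero coefficient would make some $\eta_{-k}$ a function of its past, so all coefficients vanish. By (iii), the $\vartheta$-part of $v$ is zero. Then $v^\top\nabla\sigma_0^2=0$ is an affine relation among $e_{-1}^2,e_{-2}^2,\dots$. As $\eta^2$ is not constant, the same reasoning and (iii) give $v=0$.
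\end{proof}

\section{Localization of the estimator}\label{app:loc}

Assume one of (R1)--(R3), with $\lambda$ as in Lemma \ref{lem:mom}, or assume (H). Let $\varphi(\delta)$ be $\delta^2$, $\delta^2\log(1/\delta)$ and $\delta^\chi$ in cases (a), (b) and (c) of Theorem \ref{main}, respectively. Near $\theta_0$ put
\[
 \dist(\theta):=\max\{\varphi(|\vartheta-\vartheta_0|)^{1/2},\,|\gamma-\gamma_0|\}.
\]
There is $\iota>0$ such that the variable $U_0$ of Lemma \ref{lem:der} satisfies
\begin{equation}\label{env}
 \ex\min(U_0,1)^2\le C(\varphi(\delta)+d^2),\qquad\pr(U_0>L)\le C(\varphi(\delta)+d^2)L^{-\iota},\quad L\ge1 .
\end{equation}
Indeed, the first bound follows from $\min(U_0,1)\le C\min(V_0,1)$, together with Lemma \ref{lem:mom} or \eqref{joint}. It implies the second one for bounded $L$. For large $L$, the event $U_0>L$ requires that $W>c_*/2$ and $W+\sigma_0>cL$ for $W=V_0'$ or for $W=V_0''$. For $W=V_0''$ this has probability at most $Cd^2\ex[\Lambda_0^2;\Lambda_0+\sigma_0>cL]\le Cd^2L^{-\iota}$, by H\"older's inequality. For $W=V_0'$ the same argument works in case (a), and \eqref{joint} applies under (H).

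\begin{proposition}\label{prop:loc}
There is a neighborhood $\mathcal U$ of $\theta_0$ such that
\[
 \lim_{H\to\infty}\limsup_{n\to\infty}\pr\bigl(L_n(\theta)\le1\text{ for some }\theta\in\mathcal U\text{ with }\dist(\theta)\ge H/\sqrt n\bigr)=0 .
\]
\end{proposition}

\begin{proof}
We write $g(R_t,D_t,\eta_t)=K_t+M_t^\top F_t^\circ$, where
\[
 K_t:=\log R_t+\frac{1+D_t^2}{R_t}-1,\qquad M_t:=(\eta_t^2-1,\,2\eta_t)^\top,\qquad F_t^\circ:=(1/R_t-1,\,D_t/R_t)^\top .
\]
Minimizing over $R_t$ shows that $K_t\ge\log(1+D_t^2)\ge0$. Fix a small $d$, and define $\delta$ by $\varphi(\delta)=d^2$. Suppose that $T:=nd^2\ge1$, and consider the shell $d/2<\dist(\theta)\le d$.

{\bf Step 1.} We show that there are $\iota'>0$ and a variable $\Delta\ge0$ such that, on the shell,
\begin{equation}\label{minor}
 L_n(\theta)\ge\sum_{t=1}^n\min(K_t,1)-\Delta,\qquad\ex\Delta\le CT^{1-\iota'} .
\end{equation}
We truncate the predictable variable $U_t$ at a level $L\ge1$. If $U_t>L$, we use only
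\[
 g(R_t,D_t,\eta_t)\ge\log R_t-\eta_t^2\ge\min(K_t,1)-C\log(\ee+U_t)-\eta_t^2 .
\]
By \eqref{env}, these times contribute at most $CTL^{-\iota/2}$ to $\ex\Delta$.

For the other times we must bound $\sum_t\ind{U_t\le L}M_t^\top F_t^\circ(\theta)$ uniformly in $\theta$. Rescale $\vartheta-\vartheta_0$ by $\delta$ and $\gamma-\gamma_0$ by $d$, and let $m:=\dim\Theta$. Split $F_t^\circ$ into its linear Taylor term at $\theta_0$ and a remainder. By Lemma \ref{lem:der}, on $\{U_t\le L\}$ the linear term has coefficients of size at most $CL^{k_0+1}\min(U_t,1)$. The remainder and its gradient are at most $CL^{k_0+2}\min(U_t,1)^2$.

By orthogonality and \eqref{env}, the expected supremum of the linear part is at most $CL^{k_0+1}\sqrt T$. At a fixed $\theta$, the sum of the remainders has $L^2$ norm at most $CL^{k_0+2}\sqrt T$. Using a net of mesh $\eps$ and the gradient bound, its expected supremum is at most
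\[
 CL^{k_0+2}(\eps^{-m/2}\sqrt T+\eps T).
\]
Take $\eps=T^{-1/(m+2)}$, and let $L$ be a sufficiently small power of $T$. This gives \eqref{minor}.

{\bf Step 2.} We bound the sum in \eqref{minor} from below. Fix $B$ as in Lemma \ref{lem:pd}. On $\{\bar X_t+\Lambda_t\le B\}$, Lemma \ref{lem:der} gives
\[
 K_t=\tfrac12(\theta-\theta_0)^\top J_t(\theta-\theta_0)+O(|\theta-\theta_0|^3).
\]
By the ergodic theorem, there are events $\Omega_n$ with $\pr(\Omega_n)\to1$ on which $\sum_t\min(K_t,1)\ge cn|\theta-\theta_0|^2$ throughout a fixed neighborhood of $\theta_0$. This is at least $cT$ on the whole shell in case (a). Under (H), it is at least $cT$ on the part of the shell where $|\gamma-\gamma_0|>d/2$.

On the remaining part $|\vartheta-\rho|\ge c\delta$, so that $\min(K_t,1)\ge c\min(\delta^2X_t^2,1)$. Choose a test function $f\le\ind{1\le|x|<2}$ with $\int f(\xi_0)\,\dd\nu>0$. Then
\[
 \sum_{t=1}^n\min(\delta^2X_t^2,1)\ge\sum_{1\le2^l\le1/\delta}\delta^24^l\sum_{t=1}^nf(\xi_t^{(2^l)}).
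\]
By Proposition \ref{prop:tail}, the right-hand side has mean at least $cn\varphi(\delta)=cT$ for small $\delta$. By \eqref{var}, its standard deviation is at most $C\sqrt{n\delta^\chi}\le C\sqrt T$. So it exceeds $cT$ with probability at least $1-C/T$.

{\bf Step 3.} By Steps 1 and 2 and Markov's inequality, for large $T$ the probability that $\Omega_n$ occurs and $L_n\le1$ somewhere on the shell is at most $CT^{-\min(\iota',1)}$. We sum this over $d=2^lH/\sqrt n$, $l\ge0$, for which $T=4^lH^2$. The sum tends to $0$ as $H\to\infty$, uniformly in $n$.
\end{proof}

\end{document}
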